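\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\bx}{\mathbf x}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\exc}{exc}

\begin{document}
\title{Ramsey properties of randomly perturbed sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many random edges must be added to a graph with $\gamma n^2$ edges so that every 2-colouring of the resulting graph contains a monochromatic $K_r$, where $r\geq5$. The answer was known for constant $\gamma$, and we allow $\gamma$ to tend to zero at any rate. We give an explicit upper bound on the threshold and show that it is optimal up to replacing $\gamma$ by $\gamma^K$ for an absolute constant $K$. For odd $r$ and $\gamma\geq n^{-1/(10r^4)}$ the bound is sharp up to a constant factor. It follows that the given graph stops lowering the R\"odl--Ruci\'nski threshold at density $n^{-\Theta(r^{-5/2})}$. The proofs use containers, dependent random choice and a geometric construction in the discrete cube.
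\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random graphs and randomly perturbed graphs}
Let $G(n,p)$ be the binomial random graph on $[n]=\{1,\dots,n\}$. We write \textit{a.a.s.}\ for `with probability tending to $1$ as $n\to\infty$'. In the model of Bohman, Frieze and Martin \cite{BFM}, the edges of $G(n,p)$ are added to a given graph $G_n$ on $[n]$. Call $G_n$ \textit{$\gamma$-dense} if it has at least $\gamma n^2$ edges. For functions $\gamma=\gamma(n)$ and $p=p(n)$, the pair $(\gamma,p)$ \textit{ensures} a property if $G_n\cup G(n,p)$ a.a.s.\ has it for every sequence of $\gamma$-dense graphs $G_n$. A function $p^*$ is a \textit{threshold at density $\gamma$} if $(\gamma,p)$ ensures the property whenever $p=\omega(p^*)$, while for $p=o(p^*)$ the property a.a.s.\ fails for some such sequence.

Most work on this model keeps $\gamma$ fixed. Vanishing densities were considered by Hahn-Klimroth, Maesaka, Mogge, Mohr and Parczyk \cite{HMMMP} for spanning subgraphs, and by Das, Knierim and Morris \cite{DKM} for Schur's theorem in the integers. Here we consider them for Ramsey's theorem.

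\subsection{Ramsey properties of random graphs}
We write $G\to(H_1,H_2)$ if every red-blue-colouring of $E(G)$ has a red $H_1$ or a blue $H_2$, and we abbreviate $G\to(H,H)$ to $G\to(H)$. For cliques, the random Ramsey theorem reads as follows.

\begin{theorem}[R\"odl and Ruci\'nski \cite{RR93,RR95}]\label{RR}
For every $r\geq4$ there are $c,C>0$ such that a.a.s.\ $G(n,p)\nrightarrow(K_r)$ if $p\leq cn^{-2/(r+1)}$, and a.a.s.\ $G(n,p)\to(K_r)$ if $p\geq Cn^{-2/(r+1)}$.
\end{theorem}

For $3\leq\ell\leq r$ the threshold for $G(n,p)\to(K_\ell,K_r)$ is $n^{-1/m_2(K_\ell,K_r)}$, where
\[
m_2(K_\ell,K_r)=\frac{\binom r2}{r-2+2/(\ell+1)}
\]
is the asymmetric 2-density. This was conjectured by Kohayakawa and Kreuter \cite{KK} and proved in \cite{MSSS,KSS}.

\subsection{Ramsey properties of randomly perturbed dense graphs}
Krivelevich, Sudakov and Tetali \cite{KST} began this subject with the pair $(K_3,K_t)$. For larger cliques the following is known.

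\begin{theorem}[Powierski \cite{Pow}, Das and Treglown \cite{DT}]\label{known}
Let $r\geq5$ and let $0<\gamma<\frac14$ be a constant. Then $n^{-1/m_2(K_{\lceil r/2\rceil},K_r)}$ is a threshold for $G_n\cup G(n,p)\to(K_r)$ at density $\gamma$.
\end{theorem}

Powierski proved this for odd $r$, and for even $r$ up to an arbitrarily small error in the exponent. Das and Treglown independently obtained it for all $r\geq5$. They also treated unequal cliques and larger densities, and Heath and McGinnis \cite{HM} sharpened and extended those results. In all of this work $\gamma$ is a constant. This leaves open how the threshold depends on $\gamma$, and for which densities it is smaller than the one in Theorem~\ref{RR}.

\subsection{Our results}
Fix $r\geq5$ and put $R=\binom r2$ and $j=\lceil r/2\rceil$. For real $x\geq2$ let
\[
\alpha_x=\frac{r-2+2/(x+1)}{R}.
\]
Thus $\alpha_x$ decreases with $x$, we have $\alpha_\ell=1/m_2(K_\ell,K_r)$ for integers $3\leq\ell\leq r$, and $\alpha_r=2/(r+1)$. Define
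\[
P(n,\gamma)=\min\Big\{n^{-\alpha_r},\ \min_{j\leq\ell\leq r-2}\max\big\{(\gamma n)^{-\alpha_\ell},\,(\gamma^\ell n)^{-\alpha_{r-\ell}}\big\}\Big\},
\]
where $\ell$ runs over integers. We always have $n^{-\alpha_j}\leq P(n,\gamma)\leq n^{-\alpha_r}$. For constant $\gamma$ we have $P(n,\gamma)=\Theta(n^{-\alpha_j})$, so our first result contains the 1-statement of Theorem~\ref{known}.

\begin{theorem}\label{upper}
For every $r\geq5$ there is $C>0$ such that the following holds for every $\gamma=\gamma(n)\in(0,1)$ and $p\geq CP(n,\gamma)$. A.a.s.\ all $\gamma$-dense graphs $G_n$ on $[n]$ simultaneously satisfy
\[
G_n\cup G(n,p)\to(K_r).
\]
\end{theorem}

The next theorem shows that, for all $r$ and all densities, this is best possible up to a fixed power of $\gamma$.

\begin{theorem}\label{lower}
There is an absolute constant $K$ such that for every $r\geq5$ there is $c>0$ with the following property. For every $\gamma=\gamma(n)\in(0,\frac15]$ there are $\gamma^K$-dense graphs $G_n$ such that for $p\leq cP(n,\gamma)$ we a.a.s.\ have
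\[
G_n\cup G(n,p)\nrightarrow(K_r).
\]
\end{theorem}

For odd $r$ there is a polynomial range of densities in which nothing is lost.

\begin{theorem}\label{odd}
Let $r\geq5$ be odd and $n^{-1/(10r^4)}\leq\gamma\leq\frac15$. Then
\[
(\gamma n)^{-1/m_2(K_{(r+1)/2},K_r)}
\]
is a threshold for $G_n\cup G(n,p)\to(K_r)$ at density $\gamma$.
\end{theorem}

Theorems \ref{upper} and \ref{lower} also locate the density at which $G_n$ ceases to help.

\begin{corollary}\label{critical}
There are absolute constants $c_1,c_2>0$ such that the following holds for every $r\geq5$.
\begin{enumerate}[label=(\roman*)]
\item There is $\varepsilon>0$ such that, if $\gamma\geq n^{-c_1r^{-5/2}}$ and $p\geq n^{-2/(r+1)-\varepsilon}$, then $(\gamma,p)$ ensures $G_n\cup G(n,p)\to(K_r)$.
\item If $\gamma\leq n^{-c_2r^{-5/2}}$, then $n^{-2/(r+1)}$ is a threshold for this property at density $\gamma$.
\end{enumerate}
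\end{corollary}

So for large $r$ the given graph may have polynomially more edges than the random graph and still be of no use.

One might guess that the threshold is $\min\{n^{-\alpha_r},(\gamma n)^{-\alpha_j}\}$ for all $r$ and $\gamma$. We show in Section~\ref{last} that this is false for every large $r$. For even $r$ it fails as soon as $\gamma\to0$, and for odd $r$ the exponent $1/(10r^4)$ in Theorem~\ref{odd} has the right order. We do not determine the exact threshold at every density: outside the ranges of Theorems \ref{known} and \ref{odd} and Corollary~\ref{critical}(ii), the gap between $\gamma$ and $\gamma^K$ remains.

\section{Preliminaries \& Notation}

We write $\Gamma=G(n,p)$ and
\[
q=n^{r-2}p^R,
\]
which is the order of the expected number of copies of $K_r$ on a given pair. The letter $Q$ always denotes a copy of $K_r$. A graph $F$ has $v(F)$ vertices and $e(F)$ edges, and its \textit{weight} is $p^{e(F)}$. Logarithms are natural and $n$ is large. Implicit constants may depend on $r$ unless they are called absolute, and $\tO$ hides powers of $\log n$. All estimates are uniform in $\gamma$, so case distinctions may be made separately for each $n$.

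We use Janson's inequality in the following form (see \cite{JLR}). Suppose that the expected number of members of a family of graphs appearing in a binomial random graph is $\mu$, and that the expected number of ordered pairs of distinct appearing members with a common edge is $\mu'$. Then none appears with probability at most $\exp(-\mu+\mu')$. We also use Bonami's inequality \cite[Theorem 9.21]{OD}: if $Z$ is a polynomial of degree two in independent uniform signs, then $\|Z\|_k\leq(k-1)\|Z\|_2$ for $k\geq2$. The next statement is a special case of the container theorem.

\begin{theorem}[{\cite[Theorem 2.2]{BMS}, see also \cite{ST}}]\label{containers}
For all $k\in\mathbb N$ and $D,\eta>0$ there is $C_0$ such that the following holds. Let $\mathcal H$ be a non-empty $k$-uniform hypergraph and $0<\tau<1$. Suppose that for $1\leq i\leq k$ any $i$ vertices lie in at most $D\tau^{i-1}e(\mathcal H)/v(\mathcal H)$ edges. Then there is a function $f$ such that every independent set $I$ has a subset $T$ for which $|T|\leq C_0\tau v(\mathcal H)$, $I\subseteq T\cup f(T)$, and $f(T)$ spans at most $\eta e(\mathcal H)$ edges.
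\end{theorem}

A \textit{cluster} is a union $Q_1\cup\dots\cup Q_k$ of copies of $K_r$ in which every $Q_i$ with $i>1$ shares an edge with an earlier copy. The \textit{clusters of $\Gamma$} are the maximal clusters contained in $\Gamma$. They are edge-disjoint, and every $Q\subseteq\Gamma$ lies in exactly one of them.

\begin{theorem}[{Bollob\'as and Riordan \cite[Theorem 2]{BR}}]\label{percolation}
If $Rq/p\leq\frac12$, then a.a.s.\ every cluster of $\Gamma$ has $O(\log n)$ vertices.
\end{theorem}

We close the section with two first moment estimates.

\begin{lemma}\label{sparse}
Let $\kappa,\varepsilon>0$ be constants and $p\leq n^{-1/\kappa-\varepsilon}$. A.a.s.\ every subgraph of $\Gamma$ with $1\leq v\leq\log^2n$ vertices has fewer than $\kappa v$ edges.
\end{lemma}

\begin{proof}
The expected number of subgraphs with $v$ vertices and $\lceil\kappa v\rceil$ edges is at most $(n(v^2p)^\kappa)^v\leq n^{-\varepsilon\kappa v/2}$. Now sum over $v$.
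\end{proof}

\begin{lemma}\label{clusters}
Let $p\leq n^{-\alpha_r}$ and $\zeta=\max\{p,q/p\}$, so that $\zeta\leq1$.
\begin{enumerate}[label=(\roman*)]
\item If $Q\not\subseteq J$ shares an edge with a graph $J$, then passing from $J$ to $J\cup Q$ multiplies $n^{v(J)}p^{e(J)}$ by at most $\zeta$.
\item Among the clusters in $K_n$ of bounded size, those containing $v$ given vertices have total weight $O(n^{2-v}q)$, and those properly containing a given $Q$ have total weight $O(\zeta p^R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ have $k$ vertices in $J$. If $k=r$, the factor in (i) is at most $p$. Otherwise it is at most $n^{r-k}p^{R-\binom k2}$. This is a log-convex function of $k\in[2,r-1]$ whose values at the ends are $q/p$ and $np^{r-1}\leq p^{(r-3)/2}\leq p$. This proves (i). Hence $n^{v(J)}p^{e(J)}\leq\zeta n^rp^R=\zeta n^2q$ for every cluster $J\not\cong K_r$. Summing over isomorphism types gives (ii).
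\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{lower}}
Say that $G_n$ \textit{resists} $p^*$ if, for some $c=c(r)>0$, a.a.s.\ $G_n\cup\Gamma\nrightarrow(K_r)$ when $p=cp^*$. By monotonicity the same then holds for all smaller $p$.

All our colourings arise in one way. We give every $Q\subseteq K_n$ a \textit{list} $L(Q)\subseteq E(Q)$ of at least two edges. An edge is \textit{listed} in a graph $H$ if it belongs to $L(Q)$ for some $Q\subseteq H$. A \textit{transversal} of $H$ is a set of listed edges which meets $L(Q)$ for all $Q\subseteq H$. We colour $G_n$ and a transversal $B$ of $\Gamma$ blue, and all other edges red. There is then no red $K_r$, so we only need to find $B$ such that $G_n\cup B$ is $K_r$-free.

We first give a criterion for finding $B$ and then apply it to two kinds of graphs $G_n$.

\subsubsection*{A criterion}
Given a family $\cF$ of subgraphs of $K_n$, call $H$ \textit{soluble} if it has a transversal containing no member of $\cF$. A \textit{flower} $\Phi$ at a pair $e$ consists of some $F\in\cF$ with $e\in E(F)$ and, for each other edge $f$ of $F$, a copy $Q_f$ with $f\in L(Q_f)$. We define its weight to be $p^{R(e(F)-1)}$. Its \textit{exits} are the edges in the sets $L(Q_f)\setminus\{f\}$.

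Define $\lambda$ by $q=\lambda n^{-2/(j+1)}$, and put
\begin{gather*}
\exc(F)=2(e(F)-1)-(j+1)(v(F)-2),\\
\psi(F)=n^{v(F)-2}q^{e(F)-1}=\lambda^{e(F)-1}n^{-\exc(F)/(j+1)}.
\end{gather*}
Note that $\exc(K_v)=(v-2)(v-j)$. The flowers at $e$ whose graph is isomorphic to $F$ have total weight $O(\psi(F))$.

The proof of the next lemma grows a minimal obstruction step by step, as in \cite{RR93,KK,MSSS,NS}. The function $u$ lets us afford some steps of large expectation.

\begin{lemma}\label{criterion}
Let $\delta=1/(2r)$, $\lambda=\Omega(1)$ and $\lambda\leq n^{1/(4r)}$. Suppose that every $F\in\cF$ has at most $r$ vertices, minimum degree at least $2$ and $\psi(F)\leq\sqrt n$, and that the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $F'\subseteq F\in\cF$ has an edge and $3\leq v(F')<v(F)$, then $\psi(F')=\Omega(\max\{1,n^\delta\psi(F)\})$.
\item There is a function $u\colon E(K_n)\to[1,n^{\delta/4}]$ such that for every pair $e$,
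\[
\sum_{\Phi\text{ a flower at }e}\mathrm{weight}(\Phi)\,u(\Phi)\leq\tfrac12u(e),
\]
where $u(\Phi)$ is the least value of $u$ on an exit of $\Phi$.
\item Every $H\subseteq K_n$ whose subgraphs all have average degree less than $r+1$ is soluble.
\end{enumerate}
Then $\Gamma$ is a.a.s.\ soluble.
\end{lemma}

\begin{proof}
We have $p=\lambda^{1/R}n^{-\alpha_j}$, $\alpha_j\geq3/(4r)$ and
\[
\frac2{j+1}-\alpha_j=\frac{2(r-2)(r-j)}{r(r-1)(j+1)}\geq\frac{2(r-2)}{r(r+3)}\geq\frac3{4r}.
\]
Hence $\zeta=\max\{p,q/p\}\leq n^{-\delta}$. By Lemma~\ref{clusters}(i), the expected number of clusters in $\Gamma$ that arise from a $K_r$ by $6r$ proper additions is $O(\zeta^{6r}n^2)=o(1)$. So we may assume that the clusters of $\Gamma$ have bounded size, and we only consider such clusters. Since $q/p=(np^{(r+1)/2})^{r-2}$, Lemma~\ref{sparse} applies with $\kappa=(r+1)/2$. By (c) we may therefore assume that all subgraphs of $\Gamma$ with at most $\log^2n$ vertices are soluble.

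Suppose that $\Gamma$ is insoluble, and let $\cS$ be a minimal set of clusters of $\Gamma$ with insoluble union. This union has more than $\log^2n$ vertices. Call $F\in\cF$ \textit{present} if all its edges are listed in this union. Minimality has two consequences.
\begin{enumerate}[label=(S\arabic*)]
\item If $\varnothing\neq\cS'\subsetneq\cS$, then some present $F$ has edges in both $\cS'$ and $\cS\setminus\cS'$. To see this, unite $\cF$-free transversals of the two sets.
\item If $Q\in\cS$ is a single $K_r$ and $e\in L(Q)$, then some present $F$ has $E(F)\cap E(Q)=\{e\}$. To see this, add $e$ to an $\cF$-free transversal of $\cS\setminus\{Q\}$.
\end{enumerate}

Start with any cluster $S\in\cS$ and perform $\lceil20\log n\rceil$ steps. A \textit{step} picks a present $F$ having some but not all of its edges in $S$. It then adds to $S$ the remaining clusters $J_1,\dots,J_k\in\cS$ that contain edges of $F$. Throughout, $S$ has $O(\log n)$ vertices. Let $F_0=F\cap S$, including isolated vertices, and let $F_i$ be the graph formed by the edges of $F$ in $J_i$. The step is \textit{clean} if
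\begin{itemize}
\item $F_0,\dots,F_k$ are all isomorphic to $K_2$,
\item each $J_i$ is a single $K_r$, and
\item the sets $V(J_i)\setminus V(F_i)$ are disjoint from each other and from $V(S\cup F)$.
\end{itemize}
A clean step is a flower $\Phi$ at the edge $F_0$. After it we select, by a fixed rule, an exit $e^*$ with $u(e^*)=u(\Phi)$, and we take the next $F$ from (S2) applied to $e^*$. This is allowed: some end of $e^*$ lies in only one cluster of the enlarged $S$, and the next $F$ has a second edge at that vertex, which is not in $S$. At the start, and after an unclean step, we take $F$ from (S1).

We now count such sequences of steps in $K_n$. The clusters added in a step are edge-disjoint from each other and from $S$, so the step multiplies the weight of $S$ by $\prod_ip^{e(J_i)}$. Call this the weight of the step. We claim that for given $S$ the unclean steps have total weight $\tO(n^{-3\delta/4})$.

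There are boundedly many isomorphism types of $(F,F_0,\dots,F_k)$, and we fix one. There are $\tO(n^{v(F)-v(F_0)})$ choices for $F$. By Lemma~\ref{clusters}(ii), the choices for $J_i$ have total weight $O(n^{2-v(F_i)}q)=O(q^{e(F_i)}/\psi(F_i))$. If some $F_i$ with $i\geq0$ has $v(F)$ vertices, the product of these bounds is $\tO(q)=\tO(n^{-\delta})$. In general the product is
\[
\tO\Big(\frac{\psi(F)}{\psi(F_0)\psi(F_1)\cdots\psi(F_k)}\Big),
\]
which by (a) is $\tO(n^{-\delta})$ unless every $F_i$ is a $K_2$. So suppose that every $F_i$ is a $K_2$. If the third condition for cleanness fails, then some $J_i$ contains a third vertex from a set of size $\tO(1)$, and the total weight is $\tO(\psi(F)/n)=\tO(n^{-1/2})$. It remains to consider steps in which some $J_i$ is not a single $K_r$. As the edges of $F$ are listed, such a step extends a flower at one of the $\tO(1)$ edges of $S$. These flowers have total weight $\tO(n^{\delta/4})$ by (b), and Lemma~\ref{clusters}(ii) provides an extra factor $O(\zeta)$. This proves the claim.

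Give a sequence of steps the \textit{value} $p^{e(S)}U$, where $U=u(e^*)$ if the last step was clean and $U=n^{\delta/2}$ otherwise. Consider the extensions by one step of a sequence of value $p^{e(S)}U$. By the claim, the unclean ones have total value $o(p^{e(S)})$. If the last step was clean, the clean extensions are flowers at $e^*$, and by (b) their total value is at most $p^{e(S)}U/2$. Otherwise their total value is $\tO(p^{e(S)}n^{\delta/4})=o(p^{e(S)}U)$. So every step multiplies the total value by at most $3/4$. Initially the total value is $O(n^{2+\delta/2}q)\leq n^3$. As $U\geq1$, the expected number of full sequences in $\Gamma$ is at most $n^3(3/4)^{20\log n}=o(1)$.
\end{proof}

\subsubsection*{Disjoint complete bipartite graphs}
Powierski \cite{Pow} and Das and Treglown \cite{DT} take $G_n$ to be complete bipartite. We take many disjoint complete bipartite graphs, and now also have to exclude blue cliques that meet several of them.

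\begin{lemma}\label{bicliques}
Let $r\geq5$ and $n^{-1/(10r^4)}\leq\gamma\leq\frac15$. Then some $\gamma$-dense graph resists $(\gamma n)^{-\alpha_j}$.
\end{lemma}

\begin{proof}
Let $k=\lfloor1/(5\gamma)\rfloor$ and $m=n/(2k)\leq5\gamma n$. Split $[n]$ as evenly as possible into \textit{parts} $A_1,\dots,A_k,A_1',\dots,A_k'$. Let $G_n$ join $A_i$ completely to $A_i'$ for each $i$. It has $(1-o(1))n^2/(4k)\geq\gamma n^2$ edges. It suffices to treat $p=cm^{-\alpha_j}$ for a small constant $c$. Then
\[
m^{r-2}p^R=c^Rm^{-2/(j+1)},\qquad c^R\leq\lambda\leq\gamma^{-r},\qquad\lambda^R\leq n^{1/(20r)}.
\]

A pair is \textit{inner} if it lies in a part, \textit{crossing} if it joins some $A_i$ to some $A'_{i'}$, and \textit{far} otherwise. Let $L(Q)=E(Q)$ if $Q$ lies in a part. Otherwise let $L(Q)$ consist of the edges of $Q$ that are not inner. Let $\cF$ consist of
\begin{itemize}
\item the copies of $K_j$ contained in some $A_i\cup A'_{i'}$, and
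\item the minimal graphs $F$ with $3\leq v(F)\leq2j-1$ and $\exc(F)>0$.
\end{itemize}
A graph of the second kind has at least four vertices. It has minimum degree at least $3$, because deleting a vertex of degree at most $2$ does not decrease $\exc$.

Let $B$ be an $\cF$-free transversal of $\Gamma$, and suppose that $X$ is a clique of $G_n\cup B$ with $2j-1$ vertices. If $X$ meets at most two components of $G_n$, say $A_1\cup A_1'$ and $A_2\cup A_2'$, then $X\cap(A_1\cup A_2')$ and $X\cap(A_2\cup A_1')$ are cliques of $B$. One of them has at least $j$ vertices, which is impossible. If $X$ meets at least three components, then it spans at most $\lfloor((2j-3)^2+2)/4\rfloor=(j-1)(j-2)$ edges of $G_n$. So it spans at least $j^2-1$ edges of $B$, and $\exc(B[X])\geq j-1>0$. This is also impossible. Since $2j-1\leq r$, it remains to check the conditions of Lemma~\ref{criterion}.

\textit{Condition (a).} For $F'\subseteq F$ as in (a) we have $\exc(F')\leq\min\{0,\exc(F)-1\}$. Hence $\psi(F')=\Omega(1)$ and $\psi(F)/\psi(F')\leq n^{1/(20r)-1/r}$. Also $\psi(K_j)\leq n^{1/(20r)}$, and $\psi(F)\leq n^{1/(20r)-1/r}$ for $F$ of the second kind.

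\textit{Condition (b).} Put $\Lambda=n^{1/(16r)}$, and let $u$ be $1$, $\Lambda$ and $\Lambda^2$ on far, crossing and inner pairs, respectively. Flowers of the second kind contribute $o(1)$ to the sum in (b). Flowers of the first kind exist only at inner and crossing pairs $e$. Let $W$ be the union of the one or two parts that meet $e$. The flowers of the first kind at $e$ that lie inside $W$ have total weight
\[
O\Big(m^{j-2}(m^{r-2}p^R)^{\binom j2-1}\Big)=O(c^R)\leq\tfrac14
\]
if $c$ is small. The others have total weight $O(\psi(K_j))=o(\Lambda)$. So it suffices to show that $u(\Phi)\leq u(e)$ for all these flowers, and $u(\Phi)\leq u(e)/\Lambda$ for those not inside $W$.

We use two observations. If $f$ is inner, then $Q_f$ lies in the part containing $f$. If $f$ is crossing, then $L(Q_f)$ has no inner edge, so $u(\Phi)\leq\Lambda$. Suppose that $e$ is inner. The first inequality is then trivial. If $\Phi$ leaves $W$, then so does $F$, so $F$ has a crossing edge and $u(\Phi)\leq\Lambda$. Suppose that $e$ is crossing. Then $F$ lies in $W$ and has another crossing edge, so $u(\Phi)\leq\Lambda$. If some $Q_f$ has a vertex outside $W$, then $f$ is crossing, and this vertex forms a far pair with one end of $f$. That pair is an exit, so $u(\Phi)=1$.

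\textit{Condition (c).} We show by induction on $v(H)$ that some 2-degenerate $B\subseteq E(H)$ meets all lists and has no triangle inside a union of two parts. Such a $B$ is $\cF$-free, and its unlisted edges can be discarded.

Take a vertex $v$ whose neighbourhood $N$ has size at most $r$, and take $B$ for $H-v$. We add at most two edges at $v$. We may assume that $v$ lies in some $K_r$, and every such $K_r$ omits at most one vertex of $N$. Let $N'$ be the set of neighbours outside the part of $v$. Call $x,y\in N$ \textit{free} if $xy\notin B$ or if $v,x,y$ lie in three different parts. For a free pair we may add both $vx$ and $vy$.
\begin{itemize}
\item If $|N'|\geq3$, then $N'$ contains a free pair, since otherwise it spans a triangle of $B$ inside a part. If $N'=\varnothing$, the same holds for $N$. If $N'$ has size two and is free, we take $N'$ itself. In these cases we add the two edges from $v$ to the pair, and they meet all lists of copies through $v$.
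\item Let $N'=\{x\}$. If $xy\notin B$ for some $y\in N\setminus N'$, add $vx$ and $vy$. Otherwise $B$ already meets the list of every copy containing $v$ and $x$, and we add $vy$ for any $y\in N\setminus N'$.
\item Let $N'=\{x,y\}$ be not free, so $xy$ is an inner edge of $B$. If every copy through $v$ contains $x$, add $vx$, and similarly for $y$. Otherwise $N$ spans a $K_r$. So $B$ has an edge between $N'$ and $N\setminus N'$, say at $x$. This edge is in the list of the copy through $v$ that omits $y$, and we add $vy$.\qedhere
\end{itemize}
\end{proof}

\subsubsection*{A construction in the cube}
Let $r\geq r_0=10^8$. The next graph is modelled on the geometric graph of Bollob\'as and Erd\H os \cite{BE}. Fox, Loh and Zhao \cite{FLZ} used that graph to show that dependent random choice is nearly sharp in a Ramsey--Tur\'an problem. In our graph every large complete bipartite subgraph has a class whose vertices are unusually close to each other, and the lists make close pairs unlikely to be blue.

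Let $d\geq1$ be an integer with $2^d\leq\sqrt n$, and let $0<\tau\leq\frac12$. Split $[n]$ evenly into two \textit{sides} $V_1,V_2$. On each side distribute labels $\bx_v\in\{-1,1\}^d$ as evenly as possible, and put $\rho(vv')=\langle\bx_v,\bx_{v'}\rangle/d$. Let $G(d,\tau)$ consist of the pairs $e$ between $V_1$ and $V_2$ with $\rho(e)\geq\tau$. By the standard lower bound for binomial tails,
\begin{equation}\label{density}
G(d,\tau)\text{ is }\exp(-K_0(\tau^2d+1))\text{-dense}
\end{equation}
for an absolute constant $K_0$.

Let $L(Q)$ consist of the edges $e$ of $Q$ that lie within a side and for which at least $r^2/50$ edges $f$ of $Q$ satisfy $\rho(f)\geq\rho(e)$. Fewer than $r^2/50$ edges of $Q$ within the sides are missing from $L(Q)$, as one sees by considering a missing edge with least $\rho$. Put
\[
\sigma(e)=d\max\{0,\,r\rho(e)/60-1\}\leq dr/60.
\]
For a set $X$ of size $1\leq\ell\leq r$, let $\sigma(X)$ be the sum of $\sigma$ over the pairs in $X$, and let $\nu(X)=\|\sum_{v\in X}\bx_v\|^2/(\ell^2d)\leq1$. The sum of $\rho$ over the pairs in $X$ is $(\ell^2\nu(X)-\ell)/2$. Hence $\sigma(X)\geq dr(\ell^2\nu(X)-\ell)/120-d\ell^2/2$, and so
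\begin{equation}\label{nu}
\nu(X)\leq\frac{61}\ell+\frac{120\,\sigma(X)}{dr\ell^2}.
\end{equation}
If $B$ is a transversal, then a $K_r$ in $G(d,\tau)\cup B$ consists of two cliques $X,Y$ of $B$ on different sides, completely joined by $G(d,\tau)$. If both are non-empty, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\nu(X)\nu(Y)\geq\tau^2.
\end{equation}

\begin{lemma}\label{load}
Every pair $e$ belongs to $O(n^{r-2}\exp(-\sigma(e)))$ lists.
\end{lemma}

\begin{proof}
We may assume that $\rho(e)>0$. If $e\in L(Q)$, then at least $r^2/50-2r\geq r^2/100$ edges $f$ on the other $r-2$ vertices satisfy $\rho(f)\geq\rho(e)$. Fix a graph $E$ on $[r-2]$ with at least $r^2/100$ edges. No label is used more than $2n/2^d$ times. So it suffices to show, for independent uniform labels, that $\sum_{f\in E}\rho(f)\geq\rho(e)|E|$ has probability at most $\exp(d-dr\rho(e)/60)$.

Now $d\sum_{f\in E}\rho(f)$ is a sum of $d$ independent copies of $Z=\sum_{ab\in E}\epsilon_a\epsilon_b$, where the $\epsilon_a$ are independent uniform signs. Bonami's inequality gives $\|Z\|_k\leq k\sqrt{|E|}$ for $k\geq1$. Therefore
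\[
\mathbb E\exp\Big(\frac Z{6\sqrt{|E|}}\Big)\leq1+\sum_{k\geq1}\frac{k^k}{6^kk!}\leq2.
\]
By Markov's inequality the probability is at most $2^d\exp(-d\rho(e)\sqrt{|E|}/6)$, as required.
\end{proof}

\begin{lemma}\label{thirteen}
If all subgraphs of $H$ have average degree at most $r+2$, then $H$ has a transversal in which any $v$ vertices span at most $13v$ edges. In particular, this transversal is $K_{28}$-free.
\end{lemma}

\begin{proof}
Call a vertex \textit{rich in $Q$} if it lies in at least $13$ edges of $L(Q)$. Some side contains at least $r/2$ vertices of $Q$. Each of them that is not rich lies in at least $r/2-13\geq2r/5$ missing edges within that side, so at most $r/10$ of them are not rich. Hence every vertex of $Q$ has at least $r/3$ neighbours that are rich in $Q$.

Let $\mathcal Q$ be a non-empty family of copies of $K_r$ in $H$, and take degrees and neighbours in its union. Let $Y$ be the set of vertices that are rich in some member of $\mathcal Q$. Every other vertex has degree at least $r-1$, and there are at most $\frac3r\sum_{v\in Y}\deg v$ other vertices. So
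\[
0\geq\sum_v(\deg v-r-2)\geq\sum_{v\in Y}\Big(\Big(1-\frac9r\Big)\deg v-r-2\Big),
\]
and some $v\in Y$ has degree at most $r+11$. Among the edges at $v$ within its side choose $13$ with the smallest values of $\rho$, and direct them away from $v$.

Suppose that $v$ is rich in $Q\in\mathcal Q$. As $Q$ omits at most $12$ neighbours of $v$, it contains a chosen edge $e$. One of the $13$ or more edges $f\in L(Q)$ at $v$ has $\rho(f)\geq\rho(e)$, so $e\in L(Q)$.

Begin with the family of all copies of $K_r$ in $H$. Choose $v$ and its edges as above, remove all copies in which $v$ is rich, and repeat. No vertex is chosen twice, so all out-degrees are at most $13$. The chosen edges that are listed form the desired transversal.
\end{proof}

We use this construction in two ranges.

\begin{lemma}\label{even}
Let $r\geq r_0$ be even and $n^{-1/(10r^4)}\leq\gamma\leq\frac15$. Then some $\gamma^{K_1}$-dense graph resists $(\gamma^jn)^{-\alpha_j}$, where $K_1$ is absolute.
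\end{lemma}

\begin{proof}
Take $G_n=G(d,\tau)$ with $\tau=122/j$ and $d=\lceil r^2\log(1/\gamma)\rceil$. The density is as claimed by \eqref{density}. For $p=c(\gamma^jn)^{-\alpha_j}$ we have $c^R\leq\lambda\leq c^R\gamma^{-r^2/2}\leq n^{1/(20r^2)}$. Hence
\[
\psi(K_j)\leq c^R\gamma^{-r^4/16}\leq n^{1/160}\qquad\text{and}\qquad\psi(K_{j+1})\leq n^{-1/2}.
\]
Let $\cF$ consist of all copies of $K_{j+1}$ and all copies of $K_j$ whose vertex set $X$ has $\nu(X)\geq\tau$. If $B$ is an $\cF$-free transversal, then a $K_r$ in $G_n\cup B$ has $j$ vertices on each side, and this contradicts \eqref{CS}. So it suffices to check the conditions of Lemma~\ref{criterion}.

For (a), note that $\exc(F')\leq-(j-3)$ if $F\cong K_j$, and $\exc(F')\leq0$ if $F\cong K_{j+1}$. Thus $\psi(F')$ is $\Omega(\sqrt n)$ and $\Omega(1)$, respectively. Condition (c) follows from Lemma~\ref{thirteen}. For (b) take $u\equiv1$. By \eqref{nu}, the vertex set $X$ of a forbidden $K_j$ has $\sigma(X)\geq dr^2/4$, so $\sigma(X)-\sigma(e)\geq dr^2/8$ for every pair $e$. By Lemma~\ref{load}, the flowers at $e$ have total weight
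\[
O\big(\psi(K_j)\exp(-dr^2/8)+\psi(K_{j+1})\big)=O(c^R)+o(1),
\]
which is at most $\frac12$ for small $c$.
\end{proof}

\begin{lemma}\label{firstmoment}
Let $r\geq r_0$, let $w\in[j,r]$ be real, and put $y=2w-r+6$ and $z=r-w$. Let $b=y/(r^3z)$ if $z\geq\sqrt r$, and $b=r^{-5/2}$ otherwise. Then some $n^{-K_2b}$-dense graph resists $n^{-\alpha_w}$, where $K_2$ is absolute.
\end{lemma}

\begin{proof}
Take $G_n=G(d,\tau)$ with $d=\lceil D(\log n)/r\rceil$, where
\[
(D,\tau^2)=\begin{cases}\big(y/(2r),\ 10^7/(rz)\big)&\text{if }z\geq\sqrt r,\\ \big(r^{-1/2},\ 10^7/r\big)&\text{otherwise.}\end{cases}
\]
The density is as claimed by \eqref{density}. Let $p=cn^{-\alpha_w}$, so that $q=c^Rn^{-2/(w+1)}$ and $q/p\leq c^{R-1}$. For small $c$, Theorem~\ref{percolation} and Lemma~\ref{sparse} show that a.a.s.\ Lemma~\ref{thirteen} applies to every cluster of $\Gamma$. Let $B$ be the union of the resulting transversals. Every $K_r$ of $\Gamma$ lies in one cluster, so $B$ is $K_r$-free.

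We claim that a.a.s.\ every clique $X$ of $B$, of size $\ell$ say, satisfies
\begin{equation}\label{sigma}
\sigma(X)\leq\Big(\frac{\ell(w+2-\ell)}{w+1}+1\Big)\log n.
\end{equation}
For each edge $f$ of $X$ choose $Q_f\subseteq\Gamma$ with $f\in L(Q_f)$. Group these copies into connected components, where two copies are adjacent if they share an edge. This gives edge-disjoint clusters $J_1,\dots,J_k$ of bounded size and a partition of the edges of $X$ into graphs $F_i\subseteq J_i$. Each $J_i$ lies in one cluster of $\Gamma$, so $e(F_i)\leq13v(F_i)$.

Fix $X$ and the partition. If $F_i$ is a single edge $f$, then $J_i=Q_f$, and by Lemma~\ref{load} the choices for $J_i$ have total weight $O(q\exp(-\sigma(f)))$. Otherwise $v(F_i)\geq3$, and by Lemma~\ref{clusters}(ii) their total weight is
\[
O(n^{2-v(F_i)})=O(n^{-e(F_i)/39})=O\Big(\prod_{f\in E(F_i)}q\exp(-\sigma(f))\Big).
\]
The last step uses $q=\Omega(n^{-4/r})$ and $\sigma(f)\leq dr/60\leq(\log n)/60+O(1)$. So such a structure on $X$ appears with probability $O(q^{\binom\ell2}\exp(-\sigma(X)))$. Since $n^\ell q^{\binom\ell2}\leq n^{\ell(w+2-\ell)/(w+1)}$, the sum over all $X$ violating \eqref{sigma} is $O(1/n)$. This proves the claim.

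As $\sigma\geq0$, it follows from \eqref{sigma} that $\ell\leq w+3$. Together with \eqref{nu} we obtain
\begin{equation}\label{nubound}
\nu(X)\leq\frac{120}\ell\Big(1+\frac{2(w+3-\ell)}{Dr}+\frac1{D\ell}\Big).
\end{equation}
Suppose that $G_n\cup B$ has a $K_r$, made up of cliques $X,Y$ of $B$ of sizes $\ell\geq i\geq1$. Since $\ell+i=r$, both sizes are at least $z-3$.

Let $z\geq\sqrt r$. For $s\in\{\ell,i\}$ we have $w+3-s\leq y$ and $3ys\geq y+2s\geq r$. So \eqref{nubound} gives $\nu(X)\leq1320/\ell$ and $\nu(Y)\leq1320/i$. As $\ell\geq r/2$ and $i\geq z/2$, we get $\nu(X)\nu(Y)<\tau^2$.

Let $z<\sqrt r$. Now $w+3-\ell\leq i+3$, and \eqref{nubound} gives
\[
\nu(X)\leq\frac{240}r\Big(1+\frac{10i}{\sqrt r}\Big),\qquad\nu(Y)\leq\min\Big\{1,\frac{600\sqrt r}i\Big\}.
\]
Hence $\nu(X)\nu(Y)\leq240\cdot6001/r<\tau^2$. In both cases this contradicts \eqref{CS}.
\end{proof}

It remains to compare these constructions with $P(n,\gamma)$. Write $\gamma=n^{-a}$. For $2\leq s\leq w\leq r$ let
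\begin{equation}\label{theta}
\theta_s(w)=1-\frac{\alpha_w}{\alpha_s}=\frac{2(w-s)}{(s+1)(w+1)(r-2+\frac2{s+1})}\geq\frac{w-s}{sr^2}.
\end{equation}
Then for $j\leq\ell\leq\min\{w,r-2\}$,
\begin{equation}\label{compare}
\max\{(\gamma n)^{-\alpha_\ell},(\gamma^\ell n)^{-\alpha_{r-\ell}}\}\geq n^{-\alpha_w}
\iff a\geq\min\Big\{\theta_\ell(w),\frac{\theta_{r-\ell}(w)}\ell\Big\}.
\end{equation}
If $a\leq1/(10r^4)$, then $ja\leq r^{-3}\leq\theta_{j-1}(j)$. Taking $\ell=j$ in the definition of $P$, we find in this range that
\begin{equation}\label{near}
P(n,\gamma)\leq\begin{cases}(\gamma n)^{-\alpha_j}&\text{if $r$ is odd,}\\(\gamma^jn)^{-\alpha_j}&\text{if $r$ is even.}\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{lower}]
First let $r<r_0$ and take $K\geq10r_0^5$. If $\gamma^j\geq n^{-1/(10r^4)}$, apply Lemma~\ref{bicliques} with $\gamma^j$ in place of $\gamma$ and use \eqref{near}. Otherwise $\gamma^K\leq1/n$. By Theorem~\ref{RR}, for small $c$ the union of two independent copies of $G(n,cn^{-\alpha_r})$ is a.a.s.\ not Ramsey for $K_r$. By averaging over the first copy, some graph with at least $n$ edges resists $n^{-\alpha_r}\geq P(n,\gamma)$.

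Now let $r\geq r_0$. If $a\leq1/(10r^4)$, the theorem follows from \eqref{near} and Lemmas \ref{bicliques} and \ref{even}. So let $a>1/(10r^4)$, and define $w\in[j,r]$ by $P(n,\gamma)=n^{-\alpha_w}$. By Lemma~\ref{firstmoment} it suffices to show that $b=O(a)$ with an absolute constant. By \eqref{theta} and \eqref{compare}, every integer $\ell$ with $r/2\leq\ell\leq\min\{w,r-2\}$ satisfies
\[
a\geq\frac1{r^3}\min\Big\{w-\ell,\frac{w-i}i\Big\},\qquad\text{where }i=r-\ell.
\]
Put $x=w-r/2$, so that $y=2x+6$ and $z=r/2-x$.
\begin{itemize}
\item If $z<\sqrt r$, take $\ell=\lceil r-3\sqrt r\rceil$. Then $w-\ell\geq\sqrt r$, $i\leq3\sqrt r$ and $w-i\geq r/2$. So $a\geq r^{-5/2}/6=b/6$.
\item If $x\leq3$, then $b\leq48r^{-4}\leq480a$.
\item If $z\geq\sqrt r$ and $x>3$, take $\ell=\lceil w-\min\{x,z\}\rceil$. Then $w-\ell\geq\frac12\min\{x,z\}\geq x/(2z)$, because $z^2\geq x$. Also $i\leq2z$ and $w-i\geq x$. So $a\geq x/(2zr^3)\geq b/8$.\qedhere
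\end{itemize}
\end{proof}

\subsection{Proof of Theorem \ref{upper}}
The plan is that of \cite{Pow}. In the majority colour of $G_n$ we find a $K_\ell$ with a large common neighbourhood, and then a $K_{r-\ell}$ inside that neighbourhood. To obtain the factor $\gamma n$, we look for the $K_\ell$ in the neighbourhood of a single vertex, where only \textit{most} $\ell$-sets have many common neighbours. The exceptional sets depend on the colouring. We therefore describe them with few bits and take a union bound over all descriptions.

This requires a version of the robust Ramsey theorem of Das and Treglown \cite{DT} with an explicit error probability. We prove it by the container method of \cite{NS,GNPSST}.

\begin{lemma}\label{robust}
For $2\leq\ell<r$ there are $\eta,c,C>0$ such that the following holds for large $m$ and $p\geq Cm^{-\alpha_\ell}$. Let $\cX$ be a family of at most $\eta m^\ell$ subsets of $[m]$ of size $\ell$. With probability at least $1-\exp(-cm^{4/3})$, every colouring of $G(m,p)$ has a red $K_r$ or a blue $K_\ell$ whose vertex set is not in $\cX$.
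\end{lemma}

\begin{proof}
We may assume that $p=Cm^{-\alpha_\ell}$. Let $\mu=m^rp^R=C^Rm^{2-2/(\ell+1)}$. Since $p=o(m^{-\alpha_r})$, the expected number $\mu'$ of ordered pairs of distinct copies of $K_r$ with a common edge is $o(\mu)$, by Lemma~\ref{clusters}. Call the union of such a pair a \textit{double}.

By Ramsey's theorem and averaging, there is $\xi>0$ such that every graph on $[m]$ has $\xi m^\ell$ copies of $K_\ell$, or its complement has $\xi m^r$ copies of $K_r$. Put $\eta=\xi/3$. Let $\mathcal H$ be the hypergraph on $E(K_m)$ whose edges are the copies of $K_\ell$ with vertex set outside $\cX$. It has $\Theta(m^\ell)$ edges. Let $\tau=m^{-2/(\ell+1)}$. Any $i$ pairs spanning $v\leq\ell$ vertices lie in at most $m^{\ell-v}\leq\tau^{\binom v2-1}m^{\ell-2}\leq\tau^{i-1}m^{\ell-2}$ edges of $\mathcal H$. So Theorem~\ref{containers} gives $C_0$ and $f$. Each graph $f(T)$ has at most $2\eta m^\ell$ copies of $K_\ell$, so its complement has at least $\xi m^r$ copies of $K_r$. Put $s=C_0m^{2-2/(\ell+1)}=C_0C^{-R}\mu$.

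Suppose that a colouring violates the conclusion. Take a maximal family $\mathcal Z$ of edge-disjoint doubles in $G(m,p)$. The probability that there are more than $\mu$ edge-disjoint doubles is at most $(3\mu'/\mu)^\mu\leq\exp(-\mu)$, so we may assume that $|\mathcal Z|\leq\mu$. The copies of $K_r$ that share no edge with $\mathcal Z$ are pairwise edge-disjoint. Mark one blue edge in each of them. The marked edges form an independent set $I$ of $\mathcal H$, so $I\subseteq T\cup f(T)$ for some $T\subseteq I$ with $|T|\leq s$. Let $\mathcal T$ be the family of marked copies whose marked edge is in $T$. Then $G(m,p)$ contains the edge-disjoint members of $\mathcal T$ and $\mathcal Z$, and it contains no $K_r$ that is edge-disjoint from $\mathcal T$, $\mathcal Z$ and $f(T)$.

Fix $\mathcal T$ and $\mathcal Z$. They have $O(\mu)=o(m^2)$ edges, so at least $\xi m^r/2$ copies of $K_r$ in $K_m$ are edge-disjoint from them and from $f(T)$. By Janson's inequality, none of these appears with probability at most $\exp(-\xi\mu/2+\mu')$, independently of the presence of $\mathcal T$ and $\mathcal Z$. The choices for $\mathcal Z$ have total weight at most $\exp(\mu')$. The choices for $\mathcal T$ have total weight at most
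\[
\sum_{k\leq s}\frac{(R\mu)^k}{k!}\leq\Big(\frac{3R\mu}s\Big)^s\leq\exp(\xi\mu/4)
\]
if $C$ is large. So the failure probability is at most $\exp(-\mu)+\exp(-\xi\mu/4+2\mu')$. Since $\mu\geq m^{4/3}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
If $P(n,\gamma)=n^{-\alpha_r}$, apply Theorem~\ref{RR}. Otherwise let $\ell\geq3$ attain the minimum in the definition of $P$. Then
\[
\gamma^\ell n\geq n^{\alpha_r/\alpha_2}\geq n^{4/5}\qquad\text{and}\qquad\gamma n\geq n^{14/15}.
\]
Take $\eta$ from Lemma~\ref{robust} for this $\ell$, and put
\[
\beta=\eta\gamma^\ell/2,\qquad m=\lceil\gamma n/2\rceil,\qquad m'=\lceil\beta n/4\rceil,\qquad h=\lceil20r(\log n)/\beta\rceil.
\]
Note that $h=o(m^{1/3})$. For an $m$-set $U\subseteq[n]$ and subsets $U_1,\dots,U_h\subseteq U$, let $\cX(U;U_1,\dots,U_h)$ be the family of $\ell$-subsets of $U$ that lie in fewer than $\beta h/2$ of the sets $U_i$. There are at most $n^m2^{mh}=\exp(o(m^{4/3}))$ choices for $(U;U_1,\dots,U_h)$, and at most $n^{m'}=\exp(o(m'^{4/3}))$ sets of size $m'$. If $C$ is large, then Lemma~\ref{robust} and the union bound show that $\Gamma$ a.a.s.\ has the following two properties.
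\begin{enumerate}[label=(\roman*)]
\item Whenever $\cX=\cX(U;U_1,\dots,U_h)$ has at most $\eta m^\ell$ members, every colouring of $\Gamma[U]$ has a red $K_r$ or a blue $K_\ell$ whose vertex set is not in $\cX$.
\item Every set $W$ of size $m'$ satisfies $\Gamma[W]\to(K_r,K_{r-\ell})$.
\end{enumerate}

The rest is deterministic. Let $G_n$ be $\gamma$-dense and colour $G_n\cup\Gamma$. By symmetry we may assume that the blue edges of $G_n$ form a graph $H$ of average degree at least $\gamma n$. We may also assume that there is no red $K_r$. Neighbourhoods are now taken in $H$. Call an $\ell$-set \textit{poor} if it has fewer than $\beta n$ common neighbours.

We use dependent random choice (see \cite{FS}). Pick a vertex $v$ uniformly at random, and let $Y$ be the number of poor subsets of $N(v)$. Then $\mathbb EY\leq\beta n^\ell$ and $\mathbb E|N(v)|^\ell\geq(\gamma n)^\ell$. So for some $v$,
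\[
|N(v)|^\ell-Y/\eta\geq(\gamma n)^\ell/2.
\]
Hence $|N(v)|\geq m$ and $Y\leq\eta|N(v)|^\ell$. By averaging, some $m$-set $U\subseteq N(v)$ has at most $\eta m^\ell$ poor subsets.

Next pick $v_1,\dots,v_h\in[n]$ independently and uniformly, put $U_i=N(v_i)\cap U$, and let $\cX=\cX(U;U_1,\dots,U_h)$. By Chernoff's inequality, an $\ell$-subset of $U$ that is not poor belongs to $\cX$ with probability at most $\exp(-\beta h/8)$. An $\ell$-subset with fewer than $\beta n/4$ common neighbours lies outside $\cX$ with probability at most $\exp(-\beta h/12)$. Both bounds are $o(n^{-\ell})$. So for some choice of the $v_i$, all members of $\cX$ are poor and all other $\ell$-subsets of $U$ have at least $m'$ common neighbours.

By (i) there is a blue $K_\ell$ with at least $m'$ common neighbours in $H$. By (ii) these neighbours span a blue $K_{r-\ell}$. Together the two cliques form a blue $K_r$.
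\end{proof}

\subsection{Proofs of Theorem \ref{odd} and Corollary \ref{critical}, and a brief discussion}\label{last}

\begin{proof}[Proof of Theorem \ref{odd}]
The 1-statement follows from Theorem~\ref{upper} and \eqref{near}. The 0-statement is Lemma~\ref{bicliques}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{critical}]
Let
\[
a^*=\max_{j\leq\ell\leq r-2}\min\{\theta_\ell(r),\theta_{r-\ell}(r)/\ell\}.
\]
By \eqref{compare}, $P(n,n^{-a})$ is polynomially smaller than $n^{-\alpha_r}$ for constant $a<a^*$, and equal to it for $a\geq a^*$. By \eqref{theta}, with $i=r-\ell$, the minimum above is within an absolute constant factor of $\min\{i/r^3,1/(ir^2)\}$. This is at most $r^{-5/2}$, and it has this order for $i=\lfloor\sqrt r\rfloor$. So $a^*=\Theta(r^{-5/2})$ with absolute constants. Part (i) now follows from Theorem~\ref{upper}. Part (ii) follows from Theorem~\ref{RR} and from Theorem~\ref{lower} applied with density $n^{-a^*}$.
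\end{proof}

Finally, we show that $\min\{n^{-\alpha_r},(\gamma n)^{-\alpha_j}\}$ is not the threshold in general. Let $r$ be large and even, and let $\gamma\to0$ with $\gamma\geq n^{-1/(10r^4)}$. By Lemma~\ref{even} applied to $\gamma^{1/K_1}$, some $\gamma$-dense graph resists $(\gamma^{r/(2K_1)}n)^{-\alpha_j}$, which is $\omega((\gamma n)^{-\alpha_j})$. On the other hand, $p\geq C(\gamma^{r/2}n)^{-\alpha_j}$ suffices by Theorem~\ref{upper}. So for even $r$ the density enters with an exponent of order $r$, whereas for odd $r$ the exponent is $1$.

Now let $r$ be large and odd, and let $\gamma=n^{-A/r^4}$ for a large absolute constant $A$. By Theorem~\ref{lower}, some $\gamma$-dense graph resists
\[
P(n,\gamma^{1/K})\geq\min\big\{n^{-\alpha_{j+1}},(\gamma^{j/K}n)^{-\alpha_{j-1}}\big\}.
\]
Since $\alpha_{j\pm1}/\alpha_j=1\mp\Theta(r^{-3})$, the right-hand side is at least $n^{-(1-\Omega(r^{-3}))\alpha_j}$, with absolute constants. For large $r$ this is polynomially larger than $(\gamma n)^{-\alpha_j}$. So the range in Theorem~\ref{odd} is optimal up to the constant $10$.

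\end{document}
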